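# A sharp bound on the libration points of the photogravitational restricted four-body problem: Lagrange configuration

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the Lagrange configuration of the photogravitational restricted four-body problem has at most ten libration points, for all masses and all radiation factors of the three primaries. When no radiation factor equals one, the number of points lies between 4 and 10, and between 6 and 10 if only one primary radiates. These bounds are attained. The proof uses no computer: we show that the complexified equilibrium equations have exactly ten solutions on their principal branch, by deforming the force law to that of a gravitational lens. It follows that at most four libration points can be stable. We also show that, for any masses, suitable radiation factors produce a linearly stable point.

## 1. Introduction

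The circular restricted three-body problem has five equilibria for every mass ratio, as has been known since Euler and Lagrange. With three primaries the count is harder. In the planar restricted four-body problem the primaries rotate either on a line (Euler configuration) or at the vertices of an equilateral triangle (Lagrange configuration). In the second case the number of libration points depends on the masses.

Without radiation, the Lagrange configuration was explored numerically by Pedersen [1] and Simó [2]. Kulevich, Roberts and Smith [3] proved that it has at most 196 libration points. Barros and Leandro [4] proved that it has 8, 9 or 10, and Figueras, Tucker and Zgliczyński [5] gave a second proof. Both proofs of the bound ten are computer-assisted.

Radiation adds up to three parameters and changes the count. It was studied by Papadouris and Papadakis [6] for two equal masses, and by Singh and Vincent [7] for three radiating primaries. Osorio-Vargas, Dubeibe and González [8] followed the libration points numerically for one radiating primary and three families of masses. They found six, eight or ten points for radiation factors below one, and no stable point for equal masses. The rigorous results known to us that allow radiation concern arbitrary Newtonian centres in a rotating plane. For three centres, Arustamyan et al. [9] obtained, for generic parameters, the lower bound 4 and the upper bound 1024, which they reduced to 696 by computer algebra. Zhou [10] proved finiteness for all parameters.

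In this paper we prove the sharp upper bound ten on the whole five-dimensional space of masses and radiation factors, degenerate cases included. The bound also holds for every triangle with no angle above $120^\circ$ that rotates about an interior point.

We treat $z$ and $\bar z$ as independent variables, as Witt [11] did to bound the number of images of $n$ point lenses by $n^2+1$. The analogy between the two problems is pointed out in [9]. The new step is a geometric lemma: as the exponent of the force law moves from the lens value to the Newtonian one, no complex solution crosses a branch cut. Witt's count therefore survives the deformation.

Section 2 sets out the equations, and Section 3 counts their complex solutions. Section 4 derives the bounds on the real libration points and the stability results. Section 5 lists the conclusions.

## 2. Formulation of the problem and equations of motion

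We identify the synodic plane with $\mathbb C$ and write $z=x+iy$. The primaries have masses $m_j>0$ with $m_1+m_2+m_3=1$. They lie at the vertices $p_j$ of an equilateral triangle of side one, and their barycenter is $c=\sum m_jp_j$. With radiation factors $\beta_j\in[0,1]$, the test particle obeys

$$
\ddot x-2\dot y=U_x,\qquad \ddot y+2\dot x=U_y,\qquad
U=\frac{|z-c|^2}{2}+\sum_{j=1}^3\frac{\kappa_j}{r_j},
$$

where $r_j=|z-p_j|$ and $\kappa_j=(1-\beta_j)m_j$. The case studied in [8] is $\beta_2=\beta_3=0$.

Let $J=\{j:\kappa_j>0\}$ and $n=|J|$. A primary outside $J$ exerts no force, and its position counts as an ordinary point of the plane. The libration points are the critical points of $U$, and $N$ denotes their number.

Put $k_j=\kappa_j/r_j^3$ and $S=\sum k_j$, and let $e_j$ be the unit vector along $z-p_j$. The gradient and the Hessian of $U$ are

$$
\nabla U=\sum_{j=1}^3(m_j-k_j)(z-p_j),\qquad
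H=(1-S)I+3\sum_{j\in J}k_j\,e_je_j^{T}. \tag{1}
$$

In particular $\operatorname{tr}H=2+S>0$. The characteristic polynomial of the linearized flow at a libration point is

$$
P(\lambda)=\lambda^4+(2-S)\lambda^2+\det H. \tag{2}
$$

## 3. Complex libration points

In this section $p_1,p_2,p_3$ are the vertices of any nondegenerate triangle, and $\alpha$ is its largest angle. The point $c=\sum m_jp_j$ is any interior point, with barycentric coordinates $m_j>0$. The numbers $\kappa_j\ge0$ are arbitrary.

For $(z,w)\in\mathbb C^2$ and $a\ge1$, put

$$
s_j=(z-p_j)(w-\bar p_j),\qquad
\Omega_a=\{(z,w): s_j\ne0,\ |\arg s_j|<\pi/a\ \text{ for all } j\in J\}.
$$

On $\Omega_a$ define $k_j=\kappa_js_j^{-a}$ by the principal branch for $j\in J$, and set $k_j=0$ for $j\notin J$. Consider the holomorphic system

$$
z-c=\sum_j k_j(z-p_j),\qquad w-\bar c=\sum_j k_j(w-\bar p_j). \tag{3}
$$

When $w=\bar z$ we have $s_j=r_j^2$. So for $a=3/2$ every libration point gives a solution $(z,\bar z)\in\Omega_{3/2}$. The system is invariant under $(z,w)\mapsto(\bar w,\bar z)$.

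**Theorem 1.** *If $1\le a\le\pi/\alpha$, then (3) has exactly $n^2+1$ solutions in $\Omega_a$, counted with multiplicity.*

The Newtonian exponent $a=3/2$ is covered whenever $\alpha\le2\pi/3$. To prove the theorem, we show that solutions cannot leave $\Omega_a$ as $a$ varies, and then count them at $a=1$.

### 3.1. Escape and collision

The limiting cases in the first lemma resemble those met in the finiteness proof of [10].

**Lemma 1.** *Along any sequence of solutions of (3) with $1\le a\le\pi/\alpha$, the variables $z,w$ stay bounded, and the $s_j$ with $j\in J$ stay away from zero.*

*Proof.* We pass to subsequences freely and use $|k_j|=\kappa_j|s_j|^{-a}$.

Suppose that $z\to\infty$, and let $w$ converge on the Riemann sphere. If its limit is not one of the $\bar p_j$ with $j\in J$, then all $k_j\to0$. The first equation, written as $(1-\sum k_j)z=c-\sum k_jp_j$, then shows that $z$ is bounded, a contradiction.

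If instead $w\to\bar p_1$ with $1\in J$, then $k_2,k_3\to0$. Dividing the first equation by $z$ gives $k_1\to1$. The second equation then gives $\bar p_1=\bar c$, which is false. Hence $z$ is bounded, and by symmetry so is $w$.

Now let $(z,w)$ converge, and suppose that $s_1\to0$ with $1\in J$, so that $k_1\to\infty$. If no other $s_j$ with $j\in J$ tends to zero, then $k_2$ and $k_3$ are bounded. By (3), $k_1(z-p_1)$ and $k_1(w-\bar p_1)$ are bounded too. But their product has modulus $\kappa_1^2|s_1|^{1-2a}\to\infty$.

Suppose finally that $s_2\to0$ as well. By symmetry we may assume $(z,w)\to(p_1,\bar p_2)$. Then $s_3$ has a nonzero limit, so $k_3$ is bounded. The first equation gives $k_2=O(1)+o(|k_1|)$, and the second gives $k_1=O(1)+o(|k_2|)$. Thus $k_1$ is bounded, a contradiction. ∎

### 3.2. The branch cuts

**Lemma 2.** *Let $1\le a\le\pi/\alpha$. For $j\in J$, let $s_j=|s_j|e^{i\theta_j}\neq0$ with $|\theta_j|\le\pi/a$, and put $k_j=\kappa_j|s_j|^{-a}e^{-ia\theta_j}$. If (3) holds, then $|\theta_j|<\pi/a$ for every $j\in J$.*

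*Proof.* Suppose that $1\in J$ and $|\theta_1|=\pi/a$, so that $k_1$ is real and negative. Put

$$
u=\bar w,\qquad z_j=z-p_j,\qquad u_j=u-p_j .
$$

Then $s_j=z_j\bar u_j$, so $|\theta_j|$ is the angle under which the segment $zu$ is seen from $p_j$. In particular $z\ne u$.

*Step 1: reduction to two lenses.* Each $k_j$ can be written as

$$
k_j=t_j\bar s_j-d_j,\qquad t_j\ge0,\quad d_j\ge0 .
$$

If $j\notin J$, take $t_j=d_j=0$. If $\theta_j=0$, take $d_j=0$. If $|\theta_j|=\pi/a$, take $t_j=0$. In the remaining case $|\theta_j|\le a|\theta_j|<\pi$, so $k_j$ lies in the convex sector spanned by $\bar s_j$ and $-1$. Note that $t_1=0$.

Insert these expressions in (3), and conjugate the second equation. Since $z-c=\sum m_jz_j$, $\bar s_jz_j=|z_j|^2u_j$ and $s_ju_j=|u_j|^2z_j$, we obtain

$$
\sum_j(m_j+d_j)z_j=\sum_{j=2,3}t_j|z_j|^2u_j,\qquad
\sum_j(m_j+d_j)u_j=\sum_{j=2,3}t_j|u_j|^2z_j .
$$

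Divide by $\sum(m_j+d_j)$ and absorb this factor in the $t_j$. This gives

$$
z-c'=\sum_{j=2,3}t_j|z_j|^2u_j,\qquad
u-c'=\sum_{j=2,3}t_j|u_j|^2z_j, \tag{4}
$$

where $c'=\sum(m_j+d_j)p_j\big/\sum(m_j+d_j)$ is an interior point of the triangle.

*Step 2: the line $p_2p_3$ separates $z$ and $u$ from $p_1$.* Subtracting the two equations (4) gives

$$
z-u=(\bar z-\bar u)\sum_{j=2,3}t_jz_ju_j .
$$

Since $z\ne u$, the last sum has modulus one. Put $A=\sum t_j|z_j|^2$ and $B=\sum t_j|u_j|^2$. The Cauchy–Schwarz inequality gives $AB\ge1$, with equality if $t_2=0$ or $t_3=0$.

Choose coordinates in which $p_2$ and $p_3$ are real and $\operatorname{Im}p_1>0$. Then $y_0=\operatorname{Im}c'>0$, and the imaginary parts of (4) read

$$
\operatorname{Im}z-y_0=A\operatorname{Im}u,\qquad
\operatorname{Im}u-y_0=B\operatorname{Im}z .
$$

Therefore

$$
(1-AB)\operatorname{Im}z=(1+A)y_0>0,\qquad
(1-AB)\operatorname{Im}u=(1+B)y_0>0 .
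$$

It follows that $AB>1$ and that $z$ and $u$ lie strictly below the real axis. Also $t_2,t_3>0$, so $2,3\in J$ and $|\theta_2|,|\theta_3|\le\pi/a$.

*Step 3: comparison of angles.* The rays from $p_1$ through $p_2$ and $p_3$ divide the downward directions at $p_1$ into three open intervals. Their lengths are the angles of the triangle at $p_2$, $p_1$ and $p_3$, so each is at most $\alpha$.

The directions from $p_1$ to the segment $zu$ fill a closed interval of downward directions, of length $|\theta_1|=\pi/a\ge\alpha$. (For $a=1$ this is already impossible.) This interval cannot fit inside one of the three open intervals. So the segment $zu$ meets one of the two rays, say the ray through $p_2$.

The meeting point is below the real axis, so $p_2$ lies strictly between it and $p_1$. Thus $p_2$ belongs to the triangle with vertices $z,p_1,u$, and differs from $p_1$. By the exterior angle theorem, the side $zu$ is seen from $p_2$ under a larger angle than from $p_1$. Hence $|\theta_2|>\pi/a$, contradicting Step 2. ∎

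### 3.3. Deformation to the lens equation

We use two standard facts [12]. A compact analytic subset of an open set in $\mathbb C^2$ is finite. Also, if a holomorphic map into $\mathbb C^2$ has no zero on the boundary of a ball, then its number of zeros in the ball, counted with multiplicity, is unchanged by uniformly small holomorphic perturbations (Rouché's theorem).

*Proof of Theorem 1.* The case $n=0$ is trivial, so let $n\ge1$. Let $K$ be the set of triples $(z,w,a)$ such that $1\le a\le\pi/\alpha$ and $(z,w)\in\Omega_a$ solves (3).

By Lemma 1, any sequence in $K$ has a subsequence along which $z$, $w$, $a$ and the $\theta_j$ converge, and the $s_j$ with $j\in J$ have nonzero limits. By Lemma 2 the limit belongs to $K$. So $K$ is compact.

For fixed $a$, the solutions therefore form a compact analytic subset of $\Omega_a$, which is finite. Surround them by disjoint closed balls in $\Omega_a$. For $a'$ near $a$, these balls lie in $\Omega_{a'}$, and by compactness of $K$ they contain all the solutions for $a'$. By Rouché's theorem the total multiplicity is locally constant in $a$. Hence it is constant on $[1,\pi/\alpha]$.

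It remains to count at $a=1$, following [11]. The system becomes $z=G(w)$, $w=G^*(z)$, where

$$
G(w)=c+\sum_{j\in J}\frac{\kappa_j}{w-\bar p_j},\qquad
G^*(z)=\bar c+\sum_{j\in J}\frac{\kappa_j}{z-p_j}.
$$

The rational map $T=G\circ G^*$ has degree $n^2$, and $T(\infty)=G(\bar c)$ is finite. So $T(z)-z$ has exactly $n^2+1$ finite zeros, counted with multiplicity.

Let $z$ be such a zero, and put $w=G^*(z)$. For $j\in J$ we have $z\ne p_j$, because $T(p_j)=c$. We also have $w\ne\bar p_j$, because $T(z)$ is finite. Thus $s_j\ne0$, and Lemma 2 with $a=1$ shows that $s_j$ is not a negative real number. Hence $(z,w)\in\Omega_1$. Eliminating $w$ preserves multiplicities, so the total is $n^2+1$. ∎

## 4. Libration points and linear stability

We return to the equilateral triangle and to $a=3/2$. Theorem 1 shows that the libration points are finite in number, with total multiplicity at most $n^2+1$.

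Since $\operatorname{tr}H>0$, the Hessian always has a positive eigenvalue. By the splitting lemma [13], near a libration point there are analytic coordinates in which

$$
U=\text{const}+\xi^2\pm\eta^{\ell+1},
$$

where $\ell\ge1$ is the multiplicity. For odd $\ell$ the point is a local minimum, of index $+1$, or a saddle, of index $-1$. For even $\ell$ its index is $0$. Let $N_+$, $N_-$ and $N_0$ count these three types.

Remove small discs around the primaries in $J$ from a large disc. The field $\nabla U$ points out of the resulting domain along its whole boundary. The Poincaré–Hopf theorem gives $N_+-N_-=1-n$, and so

$$
N=2N_++N_0+n-1. \tag{5}
$$

The function $U$ has a global minimum, so $N_+\ge1$. This removes the genericity assumption from the lower bound of [9] in our setting, and we have

$$
n+1\le N\le n^2+1. \tag{6}
$$

**Theorem 2.** *For all positive masses, the number of libration points satisfies the following bounds. In the first two rows both bounds are attained.*

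| Radiation factors | Libration points |
|---|---|
| $\beta_1,\beta_2,\beta_3<1$ | $4\le N\le10$ |
| $\beta_1<1,\ \beta_2=\beta_3=0$ | $6\le N\le10$ |
| $\beta_1=\beta_2=\beta_3=0$ | $8\le N\le10$ |
| exactly one $\beta_j=1$ | $3\le N\le5$ |
| exactly two $\beta_j=1$ | $N=2$ |

The third row recovers the count of [4]. The upper bounds follow from (6), and so do the lower bounds outside the second and third rows. The next three subsections prove the rest.

### 4.1. Case 1: $\beta_1,\beta_2,\beta_3<1$

*Ten points.* Take equal masses and a common radiation factor $\beta\le1/2$. On a symmetry axis, let $\tau$ be the signed distance from the midpoint of a side, positive away from the opposite primary. Along the axis,

$$
U'(\tau)=\tau+\frac1{2\sqrt3}-\frac{1-\beta}{3}\left[\frac{1}{(\tau+\sqrt3/2)^2}+\frac{2\tau}{(\tau^2+1/4)^{3/2}}\right]
\qquad(\tau>-\sqrt3/2).
$$

By reflection symmetry, the zeros of $U'$ are libration points. The centroid $\tau=-1/(2\sqrt3)$ is one of them. There $H$ is scalar by symmetry, hence positive definite, so $U'>0$ just beyond the centroid. On the other hand,

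$$
U'\!\left(\frac1{2\sqrt3}\right)=\frac1{\sqrt3}-\frac54(1-\beta)<0,
$$

and $U'\to+\infty$ as $\tau\to\infty$. This gives two more points on the axis. A third lies behind the primary, because $U\to\infty$ at both ends of that ray.

The three axes and the centroid together give ten points. By Theorem 1 all of them are simple, so they persist under small changes of the parameters. Taking $\beta=0$ and then increasing $\beta_1$ slightly, we see that ten points also occur with a single radiating primary.

*Four points.* Let all $\kappa_j$ with $j\in J$ tend to zero, while $c$ stays away from the corresponding $p_j$. By (3), the libration points accumulate only at $c$ and at these $p_j$. On a fixed small disc about $c$ we have $H\to I$, so that disc contains at most one of them.

At a libration point tending to $p_j$, the vector $k_j(z-p_j)$ stays away from zero. Hence $k_j\to\infty$, while the other two coefficients tend to zero. By (1), the second derivative of $U$ perpendicular to $e_j$ is $1-k_j+o(1)<0$. Such a point is a nondegenerate saddle.

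Thus $N_+=1$, $N_0=0$ and all points are nondegenerate. By (5), $N=n+1$. In particular $N=4$ for any fixed masses when all three $\beta_j$ are close to one and below it.

### 4.2. Case 2: $\beta_1<1$, $\beta_2=\beta_3=0$

Let $D_j$ be the part of the closed $60^\circ$ angle of the triangle at $p_j$ in which $r_j\ge1$. The interiors of $D_1,D_2,D_3$ are disjoint.

**Lemma 3.** *If $\beta_1<1$ and $\beta_2=\beta_3=0$, then $U$ has a local minimum in the interior of $D_2$, and another in the interior of $D_3$.*

*Proof.* By symmetry it suffices to treat $D_2$. Since $U\to\infty$ at $p_1$, at $p_3$ and at infinity, $U$ attains a minimum on $D_2$. The boundary of $D_2$, without $p_1$ and $p_3$, consists of two open rays and an open arc. At each boundary point we give a direction $\nu$ that enters $D_2$ and decreases $U$.

On the ray that continues the side $p_2p_1$, take the inward normal $\nu$. The first two terms of $\nabla U$ in (1) are parallel to the ray. Since $r_3>1$, we have $m_3-k_3>0$, while $(z-p_3)\cdot\nu<0$. Hence $\nabla U\cdot\nu<0$. The other ray is treated in the same way, because there $r_1>1$ and so $m_1-k_1>0$.

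On the arc, $r_2=1$ and $r_3<1$, so $m_2-k_2=0$ and $m_3-k_3<0$. The quadrilateral $p_1zp_3p_2$ is convex. Take $\nu$ perpendicular to $z-p_1$ and pointing away from this quadrilateral. Then $(z-p_2)\cdot\nu>0$, so $\nu$ enters $D_2$, and

$$
\nabla U\cdot\nu=(m_3-k_3)\,(z-p_3)\cdot\nu<0 .
$$

The minimum is therefore attained in the interior. ∎

Thus $N_+\ge2$, and (5) gives $N\ge6$. If also $\beta_1=0$, relabelling the primaries gives a third minimum in $D_1$, and then $N\ge8$.

### 4.3. Case 3: $\beta_1\to1$, $\beta_2=\beta_3=0$

We now show that six points occur. Fix $m_2=m_3=\varepsilon$ small, and first take $\beta_1=1$. By the last argument of Section 4.1, with $n=2$, there are exactly three libration points, all nondegenerate. By (1), one of them is $p_1$ itself. The Hessian $H_0$ there has the distinct positive eigenvalues $1-\varepsilon/2$ and $1+5\varepsilon/2$.

Now let $\kappa_1=\delta^3$ with $\delta>0$ small. Outside a fixed small disc about $p_1$, exactly two libration points remain, by the implicit function theorem. Inside the disc, the equilibrium equation is

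$$
H_0(z-p_1)+O(r_1^2)=\delta^3(z-p_1)/r_1^3 .
$$

So $r_1/\delta$ is bounded above and away from zero. With $z-p_1=\delta\zeta$, the equation converges in $C^1$ on compact annuli to $H_0\zeta=\zeta/|\zeta|^3$.

This limit equation has exactly four solutions $\zeta=\pm h^{-1/3}v$, where $h$ is an eigenvalue of $H_0$ and $v$ is a corresponding unit eigenvector. They are nondegenerate: the linearization has eigenvalues $3h$ and $h'-h$, where $h'$ is the other eigenvalue of $H_0$. Hence $N=6$ for small $\delta$. This completes the proof of Theorem 2. ∎

### 4.4. A global overview of stability

**Theorem 3.** *(i) For all masses and radiation factors, all but at most four libration points have a real positive characteristic root, and are therefore Lyapunov unstable.*

*(ii) For any positive masses there are $\beta_1,\beta_2,\beta_3\in(0,1)$ for which some libration point is linearly stable.*

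*Proof.* (i) If $\det H<0$, then $P(0)<0$ in (2), so $P$ has a positive root. The points with $\det H\ge0$ are the minima, the points of index zero and the degenerate saddles. Let $N_*$ count the last kind, whose multiplicity is at least three. Adding multiplicities and using $N_-=N_++n-1$, we get

$$
2(N_++N_0+N_*)+n-1\le n^2+1 .
$$

Since $n\le3$, this gives $N_++N_0+N_*\le4$.

(ii) Let $m_1$ be the smallest mass. Place $z$ on the symmetry axis through $p_1$, at distance $\tau\ge0$ beyond the midpoint of $p_2p_3$. Its barycentric coordinates are

$$
b_1=-2\tau/\sqrt3,\qquad b_2=b_3=1/2+\tau/\sqrt3 .
$$

For $\sigma>0$, define the radiation factors by

$$
k_j=m_j+\sigma b_j,\qquad 1-\beta_j=k_jr_j^3/m_j .
$$

Since $\sum b_j(z-p_j)=0$, equation (1) shows that $z$ is a libration point, with $S=1+\sigma$. By (2), its characteristic roots are distinct and purely imaginary provided that

$$
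\sigma<1,\qquad 0<4\det H<(1-\sigma)^2. \tag{7}
$$

If $m_1<1/3$, take $\tau=0$. The eigenvalues of $H$ are $3m_1-\sigma$ and $3-3m_1+2\sigma$. So (7) holds for $\sigma$ slightly below $3m_1$. The radiation factors are admissible, because $1-\beta_1=3\sqrt3/8$ and

$$
0<1-\beta_j=\frac18\left(1+\frac{\sigma}{2m_j}\right)<\frac5{16}\qquad(j=2,3).
$$

If all masses equal $1/3$, take $\tau>0$ small. By symmetry the axis is an eigendirection of $H$, with eigenvalue

$$
-\sigma+3k_1+6k_2\tau^2/r_2^2=1-\sigma-2\sqrt3\,\sigma\tau+O(\tau^2).
$$

This is a decreasing affine function of $\sigma$. It vanishes at $\sigma_0=1-2\sqrt3\,\tau+O(\tau^2)<1$. Since $\operatorname{tr}H=3+\sigma$, condition (7) holds for $\sigma$ slightly below $\sigma_0$. The numbers $1-\beta_j$ are then close to $3\sqrt3/8$, $5/16$ and $5/16$, so they are admissible. ∎

As usual, stability refers to the test particle, with the motion of the primaries prescribed. Part (ii) shows that the instability observed in [8] for equal masses and one radiating primary does not extend to three radiating primaries.

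## 5. Concluding remarks

We counted the complex solutions of the equilibrium equations exactly, and deduced bounds valid for all masses and radiation factors. The main conclusions are these.

- The photogravitational Lagrange configuration has at most ten libration points, even when they are counted with multiplicity. Ten occur on an open set of parameters.
- For radiation factors below one, the sharp range is $4\le N\le10$. With a single radiating primary it is $6\le N\le10$, so the extreme values found numerically in [8] are the extremes over all masses.
- At most four libration points can be stable. For any masses, some choice of radiation factors gives a linearly stable one.
- By Theorem 1, the bound ten holds for arbitrary positive strengths on any triangle with angles at most $120^\circ$, rotating about any interior point. It therefore does not depend on the usual assumption that radiation leaves the triangle exactly equilateral. For this class it confirms the case $n=3$ of the value $5n-5$ asked about in [9].

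We have not located the bifurcation surfaces that separate the different values of $N$, nor decided whether four stable points can coexist. The proof of Lemma 2 does not cover triangles with an angle above $120^\circ$, or centres of rotation outside the triangle.
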